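\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hX}{\widehat X}
\newcommand{\hpsi}{\widehat\psi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Weierstrass points and conjugate pairs]{Chow classes of Weierstrass points and conjugate pairs on stacks of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the class, in the rational Chow group of $\Hbar_{g,n}$, of the closure of the locus where $\ell$ marked points are Weierstrass points and the others form $m$ conjugate pairs. The formula is a sum over stable graphs and holds for all $g\geq 2$ and all $\ell$ and $m$. Its two cases of codimension one are the formulas of Edidin and Hu.
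\end{abstract}

\maketitle

\section{Introduction}
The hyperelliptic involution imposes two kinds of conditions on marked points: a point can be fixed, and two points can be exchanged. For $n=\ell+2m$, let $\Hbar^{\ell,m}_{g,n}\subset\Hbar_{g,n}$ be the closure of the locus of smooth hyperelliptic curves on which $p_1,\dots,p_\ell$ are Weierstrass points and $p_{\ell+2j-1},p_{\ell+2j}$ are conjugate for $1\le j\le m$. It has codimension $\ell+m$. Edidin and Hu \cite{EH} used test curves to compute the classes of the two divisors $\Hbar_{g,w}=\Hbar^{1,0}_{g,1}$ and $\Hbar_{g,g^1_2}=\Hbar^{0,1}_{g,2}$ in Scavia's basis \cite{Sca} of $\psi$-classes and boundary divisors.

In higher codimension, the closest earlier work concerns genus two, where $\Hbar_{2,n}=\Mbar_{2,n}$. Extending \cite{ChT}, Cavalieri and Tarasca \cite{CaT} found a recursion for the classes with $g=2$ and $m=0$. They turned it into a graph formula on the locus of compact type, and on all of $\Mbar_{2,\ell}$ for $\ell\le4$. They also raised the problem of finding graph formulas with conjugate pairs and in higher genus. The images of our classes in $\Mbar_{g,n}$ are tautological by \cite{FP}, and some are computed in \cite{SvZ}. In this paper we compute all of the classes on $\Hbar_{g,n}$ itself.

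\begin{thm}\label{main}
Let $g\ge2$, let $\ell,m\ge0$ and put $n=\ell+2m$. In $A_{2g-1+m}(\Hbar_{g,n})_\Q$ we have
\begin{equation}\label{eq.main}
[\Hbar^{\ell,m}_{g,n}]=\sum_{\Gamma}\frac{(-1)^{|E(\Gamma/\sigma)|}}{|\Aut\Gamma|}\;\xi_{\Gamma*}\Big(\prod_{e\in E(\Gamma/\sigma)}F_e\cap\Theta_\Gamma\Big).
\end{equation}
The sum runs over the symmetric graphs $(\Gamma,\sigma)$ of Definition \ref{def.graph}. The factor $F_e$ is the divided difference $P_e[-\psi_e,\psi_e^+]$ or $P_e[-\psi_e,\psi_e^+,\psi_e^-]$, according as one or two edges of $\Gamma$ lie over $e$, of the polynomial
\begin{equation}\label{eq.P}
P_e(z)=\begin{cases}
z^{|K_v|-1}&\text{if $v$ is a tail},\\[2pt]
z^{|K^1_v|}\prod_{k\in K^2_v}(z-\Xi_k)&\text{if $v$ is a bridge},\\[2pt]
(z-\omega_e)\prod_{k\in K_v^1}W^v_k\prod_{k\in K^2_v}(z-\Xi_k)&\text{if $v$ is essential},
\end{cases}
\end{equation}
where $v$ is the outer vertex of $e$.
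\end{thm}

Here a symmetric graph is a stable graph with an involution whose quotient is a rooted tree, and $\xi_\Gamma$ parametrizes the corresponding boundary stratum of $\Hbar_{g,n}$. The set $K_v=K_v^1\sqcup K_v^2$ lists the Weierstrass conditions and the conjugacy conditions at $v$. The classes $\omega_e$, $\Xi_k$ and $W_k^v$ are explicit combinations of $\psi$-classes and boundary divisors. The class $\Theta_\Gamma$ is a product of such combinations, one for each condition at the root, averaged over the choice of a Weierstrass point when $g$ is odd. All of these are defined in Section \ref{sec.strata}.

The formula is symmetric in the Weierstrass points and in the pairs. Loci with additional unconstrained points are obtained from it by flat pullback. For $\ell>2g+2$ the left side is zero and \eqref{eq.main} is a relation. For $\ell+m=1$ we recover \cite[Theorems 1.1 and 1.2]{EH}, now in every characteristic other than two.

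One cannot simply multiply the divisors of \cite{EH}. Their intersection has many components in the boundary, often of excess dimension. Moreover $\Hbar_{g,n}$ is not $\Q$-factorial for $g\ge3$ and $n\ge2$, as Barros and Mullane showed \cite{BM}. Following their use of Hurwitz spaces, we pass to a smooth model by also marking the conjugate of every marked point. There our divisors become sums of boundary divisors, and their product can be regrouped by a telescoping identity into pieces that are easy to push forward. This is done in Section \ref{sec.method}. It gives a recursion (Proposition \ref{prop.star}) which plays the role of the one in \cite{CaT}. It is symmetric in the marked points, and so it can be solved by inclusion--exclusion.

{\bf Conventions and notation.} The ground field is algebraically closed of characteristic different from $2$. Chow groups have rational coefficients, and fundamental classes are those of stacks. The divided difference $P[z_0,\dots,z_d]$ of a polynomial $P(z)$ is linear in $P$ and is given on monomials by
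\[
(z^r)[z_0,\dots,z_d]=\sum_{a_0+\dots+a_d=r-d}z_0^{a_0}\cdots z_d^{a_d}.
\]
It is the coefficient of $z^d$ in the remainder of $P$ modulo $\prod_j(z-z_j)$. It is also the divided difference of $z\mapsto P[z_0,z]$ at $z_1,\dots,z_d$.

\section{Stacks of curves with a hyperelliptic involution}

\subsection{The stacks $\cZ_{h,N}$ and their boundary}
Let $N$ be a finite set with an involution $\sigma$. For $h\ge0$ and $2h-2+|N|>0$, let $\cZ_{h,N}$ be the stack of stable $N$-pointed curves $C$ of genus $h$ together with an involution $\tau$ such that $\tau$ has finitely many fixed points, $\tau p_i=p_{\sigma i}$, and $R=C/\tau$ has arithmetic genus zero.

We also allow the \emph{split} case $h=-1$. Here a decomposition $N=N^+\sqcup\sigma N^+$ is given, and $C$ consists of two disjoint rational \emph{sheets} exchanged by $\tau$. Thus $\cZ_{-1,N}$ is the diagonal in $\Mbar_{-1,N}:=\Mbar_{0,N^+}\times\Mbar_{0,\sigma N^+}$.

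A $\tau$-orbit of nodes of $C$ is of one of three kinds:
\begin{itemize}
\item a pair of conjugate nodes;
\item an \emph{odd} node, where $\tau(x,y)=(-x,-y)$;
\item a \emph{flipped} node, where $\tau(x,y)=(y,x)$.
\end{itemize}
The nodes of $R$ are the images of the first two kinds. We count the image of a smooth fixed point as one branch point and the image of a flipped node as two. Then $R$ has $2h+2$ branch points. A node of $R$ is odd exactly when each of its two sides has an odd number of them. The preimage of a side is disconnected exactly when that side has none.

The following is standard; compare \cite[Chapter XI, Lemma 6.15]{ACG} and \cite[Theorem 3.7]{SvZ}.

\begin{lem}\label{lem.smooth}
The stack $\cZ_{h,N}$ is smooth and proper, possibly empty. Its boundary has normal crossings, with one branch for each orbit of nodes. The smoothing parameter of any node of the orbit is an equation of that branch.
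\end{lem}
\begin{proof}
Curves with an involution inducing $\sigma$ form a stack which is finite over $\Mbar_{h,N}$. As $2$ is invertible, quotients by $\tau$ commute with base change, and the fixed scheme of $\tau$ in the smooth locus of a family is smooth over the base. So the remaining conditions on $\tau$ are open and closed. The deformation space of $(C,p,\tau)$ is the $\tau$-fixed part of that of $(C,p)$. By the local forms above, $\tau$ acts on the smoothing parameters by permuting them.
\end{proof}

We write $x_f$ for the branch of the boundary belonging to a node $f$ of $R$. A sum $\sum_fc_fx_f$, in which $c_f$ depends only on the topological type of $f$, is a global divisor. The smoothing parameter of $f$ in $R$ has divisor $t_f=2x_f$ if $f$ is odd, and $t_f=x_f$ otherwise.

For disjoint sections $a,b,c$ in the smooth locus of any family of nodal curves of genus zero we have the usual relations
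\begin{equation}\label{eq.genus0}
\psi_a+\psi_b=\sum_{f:\,a|b}t_f,\qquad \psi_a=\sum_{f:\,a|bc}t_f,
\end{equation}
where the sums run over the nodes which separate the sections as indicated. At a marking with $\sigma a\ne a$, the curves $C$ and $R$ have the same $\psi$-class.

Suppose that $C$ is connected and that a separating node cuts off a subcurve $C'$. Neither of $C'$ and $\tau C'$ can properly contain the other, so
\begin{equation}\label{eq.tri}
C'=\tau C'\ \text{ (an odd node)},\qquad\text{or}\qquad C'\cap\tau C'=\emptyset,\qquad\text{or}\qquad C'\cup\tau C'=C.
\end{equation}

\begin{rmk}\label{rmk.order}
Let $\sigma$ act freely on $N$, and let $B$ be a set of $2h+2$ labels fixed by $\sigma$. Marking the fixed points by $B$ changes a curve only by replacing each flipped node with a rational component carrying two points of $B$. So $\cZ_{h,N\sqcup B}\to\cZ_{h,N}$ is finite and flat of degree $(2h+2)!$. Locally it extracts square roots of the smoothing parameters of the flipped nodes, and each $x_f$ pulls back to $x_f$. On $\cZ_{h,N\sqcup B}$ different nodes of $R$ induce different partitions of the markings. Hence the irreducible components of its boundary are smooth.
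\end{rmk}

As in \cite{ACG}, we identify $\Hbar_g$ with $\cZ_{g,\emptyset}$, and we put $\Hbar_{g,N}=\Hbar_g\times_{\Mbar_g}\Mbar_{g,N}$. Suppose that $\sigma$ has $\ell$ fixed points and $m$ orbits of length two on $N$. The proper map $\cZ_{g,N}\to\Hbar_{g,N}$ is an embedding on the dense locus of smooth curves. Therefore $[\Hbar_{g,n}^{\ell,m}]$ is the pushforward of $[\cZ_{g,N}]$.

\subsection{The Weierstrass divisor}
If $\sigma$ acts freely on $M$, the universal curve over $\cZ_{h,M}$ carries a Cartier divisor $W$ which is finite and flat of degree $2h+2$ over the base. Its equation is $x$ at a smooth fixed point with $\tau(x)=-x$, and $x-y$ at a flipped node. It contains no other points. On $\Hbar_{g,1}$ this divisor is $\Hbar_{g,w}$; see \cite{Cor}.

Let $\eta_{irr}\subset\Hbar_{g,1}$ be the divisor of curves with a flipped node. For $3\le c\le 2g-1$, let $\zeta_c$ be the divisor where $R$ has a node with $c$ branch points on the side opposite to the marked point. In the notation of \cite{EH}, the $\zeta_c$ are the $\delta_{i,j}$ for odd $c$ and the $\eta_{i,j}$ for even $c$. The next statement is \cite[Theorem 1.1]{EH}. We include a short proof because we need it in odd characteristic as well.

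\begin{prop}\label{prop.W}
On $\Hbar_{g,1}$,
\[
W=\frac{g+1}{g-1}\psi-\frac{1}{2(2g+1)(g-1)}\Big(\eta_{irr}+\sum_{c\text{ even}}c(c-1)\zeta_c+2\sum_{c\text{ odd}}c(c-1)\zeta_c\Big).
\]
\end{prop}
\begin{proof}
On $\cZ_{g,\{a,\sigma a\}\sqcup B}$, average the second relation of \eqref{eq.genus0} over the pairs in $B$. If $c_f$ is the number of branch points which $f$ separates from $a$, this gives
\[
\psi_a=\sum_f\frac{c_f(c_f-1)}{(2g+2)(2g+1)}\,t_f .
\]
The left side is the pullback of $\psi$ plus the divisor $c_f=2g+1$. Push forward to $\Hbar_{g,1}$ and divide by $(2g+2)!$. The divisors with $c_f=2g+1$, $2g$ and $2$ go to $W$, $0$ and $\frac12\eta_{irr}$, and the others go to the $\zeta_c$. Thus $\psi+W$ equals $\frac{2g}{g+1}W$ plus boundary terms, and solving for $W$ gives the formula.
\end{proof}

\subsection{A $\Q$-Cartier substitute for the $g^1_2$ divisor}
On $\Hbar_{g,1}$ put
\[
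\theta=\sum_{c\text{ even},\ c>g+1}\zeta_c .
\]
This is the divisor where the marked point lies on the smaller side of a pair of conjugate nodes. When $g$ is odd the two sides can have equal genus. In that case we work over $\Hbar_{g,w}\to\Hbar_g$, so that a Weierstrass point $w$ is given, and we add to $\theta$ the part of $\zeta_{g+1}$ on which the marked point is opposite to $w$. The divisor $\theta$ is Cartier. A pair of nodes $xy=t$ contributes the equation $t$ on the smaller side, and the coordinate $x$ of the other side at the two nodes.

On $\Hbar_{g,\{a,b\}}$, again over $\Hbar_{g,w}$ if $g$ is odd, define
\begin{equation}\label{eq.D}
D=\tfrac12\sum_{i=a,b}(W_i+\theta_i-\omega_i)+\delta_{a|b}-\delta_{0,2}.
\end{equation}
Here $W_i$, $\theta_i$ and $\omega_i=\psi_i-\delta_{0,2}$ are the pullbacks of $W$, $\theta$ and $\psi$ from $\Hbar_{g,\{i\}}$. The last two classes are restricted from $\Mbar_{g,2}$. The divisor $\delta_{0,2}$ parametrizes rational tails, and $\delta_{a|b}$ parametrizes curves with a separating node between $p_a$ and $p_b$.

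\section{Boundary strata of $\Hbar_{g,n}$ and their divisor classes}\label{sec.strata}
From now on $N=\{1,\dots,n\}$, and $\sigma$ fixes the $\ell$ Weierstrass labels and exchanges the members of each of the $m$ pairs.

\subsection{Symmetric graphs}
\begin{defn}\label{def.graph}
A \emph{symmetric graph} is a stable graph $\Gamma$ of genus $g$ with legs $N$, together with an extension of $\sigma$ to an involution of $\Gamma$ and a root $v_0$ of $T=\Gamma/\sigma$, subject to three conditions.
\begin{enumerate}
\item The involution does not exchange the two halves of any edge, $T$ is a tree, and the vertices of $\Gamma$ which are not fixed have genus $0$.
\item For an edge $e$ of $T$, let $\gamma_e$ be the genus of the part of $\Gamma$ beyond $e$, as seen from the root. We put $\gamma_e=-1$ if this part consists of two trees. Then $\gamma_e\le(g-1)/2$, and $\gamma_e=0$ if only one edge of $\Gamma$ lies over $e$.
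\item The \emph{middle} edges, those with $\gamma_e=(g-1)/2$, lie on one path from the root.
\end{enumerate}
Isomorphisms of symmetric graphs respect the legs, the involution and the root.
\end{defn}

An edge of $T$ is \emph{single} or \emph{double} according to the number of edges over it. A double edge with $\gamma_e\ge0$ is a \emph{cycle edge}, and its \emph{weight} is $b_e=2\gamma_e+2$. The edges over the cycle edges are the non-separating edges of $\Gamma$. The other edges cut off rational trees.

For a vertex $v$ of $T$, let $h_v$ be the genus of the vertex over it. If there are two such vertices, we put $h_v=-1$ and call $v$ \emph{split}. We use the following sets.
\begin{itemize}
\item $N_v$ is the set of legs and half-edges over $v$.
\item $M_v\subset N_v$ is the set of half-edges which lie over cycle edges.
\item $K_v$ is the set of $\sigma$-orbits in $N_v\setminus M_v$, omitting the orbit which leads towards the root if there is one. We write $K_v=K_v^1\sqcup K_v^2$ according to the size of the orbit.
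\end{itemize}
Call $v$ \emph{essential} if it remains stable when only the markings $M_v$ are kept. For a split vertex this means that $M_v$ has at least three orbits. The root is essential, because
\begin{equation}\label{eq.weight}
2g+2=(2h_{v_0}+2)+\sum_{\text{cycle edges $e$ at }v_0}b_e
\end{equation}
and $b_e\le g+1$, with equality at most once. A vertex which is not essential is of one of two kinds.
\begin{itemize}
\item A \emph{tail} has $M_v=\emptyset$. It is either a rational vertex at the end of a single edge, or a split vertex at the end of an edge with $\gamma_e=-1$.
\item A \emph{bridge} is either a rational vertex on exactly one cycle edge, or a split vertex on exactly two.
\end{itemize}

Put $X_\Gamma=\prod_vX_v$, where
\[
X_v=\begin{cases}\cZ_{h_v,M_v}\times_{\Mbar_{h_v,M_v}}\Mbar_{h_v,N_v}&\text{if $v$ is essential},\\ \Mbar_{h_v,N_v}&\text{otherwise.}\end{cases}
\]
If we glue along $\Gamma$ and forget the legs, the involutions at the essential vertices fit together to a hyperelliptic involution. So gluing defines a proper map $\xi_\Gamma\colon X_\Gamma\to\Hbar_{g,n}$. Its image is a boundary stratum, on which no Weierstrass or conjugacy condition is imposed on the legs.

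\subsection{The classes attached to an edge}
Let $v$ be a vertex which is neither split nor a tail, and let $k\in K_v$ and $J\subset M_v$. On $\Mbar_{h_v,M_v\cup k}$, consider the divisor where a separating node cuts off a curve of genus $j$ with markings $J\cup k$. We denote its pullback to $X_v$ by $\delta^k_{j,J}$. For any essential $v$ and $k\in K_v$, let $\pi_k\colon X_\Gamma\to\Hbar_{g,k}$ be the map which discards the rational trees attached at $k$, regards the elements of $k$ as markings, and forgets all other legs.

If $v$ is essential and $k\in K_v^1$, the marking $k$ maps $X_v$ to the universal curve over $\cZ_{h_v,M_v}$. Let $W_k^v$ be the pullback of $W$. The local equations of $W$ give
\begin{equation}\label{eq.Wv}
W^v_k=\pi_k^*W-\sum_s\delta^k_{0,\{s\}},
\end{equation}
where $s\in M_v$ runs over the half-edges of weight $2$, which are those that become flipped nodes. With Proposition \ref{prop.W}, this expresses $W^v_k$ through $\psi$-classes and boundary divisors.

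Now let $e$ be an edge of $T$ with outer vertex $v$. The remaining classes in \eqref{eq.P} and in $F_e$ are as follows.
\begin{itemize}
\item The outer half-edges over $e$ are called $e^+$ and $e^-$, or just $e^+$ if $e$ is single. Their $\psi$-classes are $\psi_e^\pm$.
\item $\psi_e$ is the mean of the $\psi$-classes of the inner half-edges over $e$.
\item If $v$ is essential, $\omega_e$ is the pullback from $\cZ_{h_v,M_v}$ of the common $\psi$-class of $e^+$ and $e^-$.
\item Let $k\in K_v^2$. If $v$ is split or a tail, then $\Xi_k=0$. Otherwise
\[
\Xi_k=\sum_{j\ge0}\ \sum_{J\subset M_v\setminus\{e^+,e^-\}}c_{j,J}\,\delta^k_{j,J},\qquad
c_{j,J}=\begin{cases}1&\text{if $j=0$ and $J\cap\sigma J=\emptyset$},\\2&\text{otherwise.}\end{cases}
\]
\end{itemize}
For example, if $v$ is essential and $K_v$ consists of two pairs $k$ and $k'$, then
\[
F_e=\psi_e^++\psi_e^--\psi_e-\omega_e-\Xi_k-\Xi_{k'}.
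\]
If $K_v=\emptyset$, then $v$ is essential, $P_e$ is linear and $F_e=0$.

\subsection{The class attached to the root}
Let $X'_\Gamma$ be the open and closed substack of $\Hbar_{g,w}\times_{\Hbar_g}X_\Gamma$ on which $w$ does not lie beyond a middle edge. The projection $\pr\colon X'_\Gamma\to X_\Gamma$ is finite and flat of degree $(2g+2)\mu(\Gamma)$, where $\mu(\Gamma)=\frac12$ if $\Gamma$ has a middle edge and $\mu(\Gamma)=1$ otherwise. Put
\[
D_k=W_k^{v_0}\quad(k\in K^1_{v_0}),\qquad\qquad D_k=\pi_k^*D-\sum_J\delta^k_{0,J}\quad(k\in K^2_{v_0}).
\]
The sum is omitted if the root is split. Otherwise $J$ runs over the nonempty subsets of $M_{v_0}$ with $J\cap\sigma J=\emptyset$ and of total weight at most $g+1$. If the weight equals $g+1$, we also require that $w$ does not lie beyond an edge of $J$; this is an open and closed condition. Define
\begin{equation}\label{eq.Theta}
\Theta_\Gamma=\frac1{2g+2}\,\pr_*\Big(\prod_{k\in K_{v_0}}D_k\cap[X'_\Gamma]\Big).
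\end{equation}
If $g$ is even, or $K_{v_0}^2=\emptyset$, or $\Gamma$ has a middle edge, then the $D_k$ do not depend on $w$, and
\[
\Theta_\Gamma=\mu(\Gamma)\prod_kD_k\cap[X_\Gamma].
\]

\begin{rmk}
In the remaining case $w$ can also be eliminated. Let $\eta\subset X_\Gamma$ be the divisor of curves with a pair of conjugate nodes whose sides have equal genus. Let $\nu\colon V\to\eta$ be the \'etale double cover which records the side containing $w$. Then $\pr^{-1}(\eta)\to V$ is finite and flat of degree $g+1$. Write $D_k=D_k^\circ+\Lambda_k$, where $\Lambda_k$ collects the terms involving $w$. The cycle $\Lambda_k$ is pulled back from a combination of components of $V$, and the restrictions of the classes $D_j$ descend to $V$. For any order on $K_{v_0}$, telescoping gives
\[
\Theta_\Gamma=\prod_kD_k^\circ\cap[X_\Gamma]+\frac12\,\nu_*\sum_k\ \prod_{j<k}D_j^\circ\prod_{j>k}D_j\cap[\Lambda_k].
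\]
On a component of $V$, let $\Delta_a$ be the divisor where $p_a$ reaches one of the two nodes. The term of $\theta_a$ involving $w$ restricts to $\Delta_a$ if $p_a$ is on the side of $w$, and to $\eta-\Delta_a$ otherwise. So this case too involves only $\psi$-classes and boundary divisors on boundary strata.
\end{rmk}

\section{The method of doubling the marked points}\label{sec.method}

\subsection{A smooth stack over $X_v$}
Let $v$ be a vertex of $T$, and let $I\subset N_v$ be the union of the orbits in $K_v$. Take a second copy $\bar I$ of $I$. Give $N_v\sqcup\bar I$ the involution which exchanges $i$ with $\bar i$ for $i\in I$, and which agrees with $\sigma$ on $N_v\setminus I$. If $v$ is split, $\bar i$ is placed on the sheet opposite to $i$. Put
\[
\hX_v=\cZ_{h_v,N_v\sqcup\bar I}.
\]
Forgetting $\bar I$ gives a proper map $\rho_v\colon\hX_v\to X_v$. If $v$ is essential, $\rho_v$ is an isomorphism over a dense open substack. The letter $\sigma$ continues to denote the original involution of $I$.

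The \emph{weight} of a side of a node $f$ of $R$ is the number of its branch points plus the weights of the cycle edges on it. We choose an \emph{outer} side of $f$ as follows.

If $v$ is the outer vertex of $e$, the outer side is the one not containing the image of $e^+$.

At the root we pass to the cover $Y\to\hX_{v_0}$ of Remark \ref{rmk.order}, on which the fixed points are labelled by $B$. Let $\Omega$ be the union of $B$ and the set of non-middle cycle edges at the root, and put $b_w=1$ for $w\in B$. Fix $w\in\Omega$. By \eqref{eq.weight}, the weights of the two sides of $f$ add up to $2g+2$. The outer side is the lighter one, and in case of a tie it is the one not containing $w$.

Two outer sides cannot cover $R$, so they are nested or disjoint. We write $f\preceq f'$ if the outer side of $f$ contains that of $f'$. Let $b_f$ be the weight of the outer side. A point over the outer side is said to be \emph{beyond} $f$.

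\subsection{The divisors $d_k$}
Say that $f$ \emph{encloses} an orbit $k=\{i,\sigma i\}\in K_v$ if $b_f$ is even or equal to $1$, and $p_i$ and $\tau p_{\sigma i}$ lie in the same connected component of the preimage of the outer side. Put
\[
d_k=\sum_{f\text{ encloses }k}\epsilon_{kf}\,x_f,\qquad
\epsilon_{kf}=\begin{cases}0&\text{if $k\in K_v^1$ and $b_f\ge4$},\\1&\text{otherwise.}\end{cases}
\]
The next three lemmas identify these divisors. We omit pullbacks from the notation.

\begin{lem}\label{lem.dW}
If $v$ is essential and $k\in K^1_v$, then $d_k=W_k^v$.
\end{lem}
\begin{proof}
Let $k=\{i\}$. On $\hX_v$ the point $p_i$ is never fixed, so the pullback of $W$ is supported on the boundary. Consider a general point of a boundary divisor. The image of $p_i$ lies in $W$ exactly when $p_i$ lies on an invariant component which is contracted when only $M_v$ is kept. This means that $p_i$ is beyond a node $f$ with $b_f\in\{1,2\}$ whose outer side has connected preimage.

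Let $u$ be a coordinate of $p_i$ on the contracted component. If $b_f=1$, the equation of $W$ pulls back to $x=x_fu$. If $b_f=2$, it pulls back to $x-y=x_f(u-u^{-1})$. Since $p_i$ is not fixed, the multiplicity is one in both cases.
\end{proof}

Over $Y\times\prod_{v\ne v_0}X_v$, the fundamental cycle of the cover $X'_\Gamma$ has one part of degree $b_w$ for each $w\in\Omega$. For $w\in B$ this part is a section. For a cycle edge it consists of the Weierstrass points beyond that edge.

\begin{lem}\label{lem.root}
On the part indexed by $w$ we have $D_k=d_k$ for every $k\in K_{v_0}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem.dW} we may assume $k=\{a,b\}$ with $a\ne b$. For a node $f$, let $r\in\{0,1,2\}$ be the number of the points $p_a,p_b$ beyond $f$. Put $\chi=1$ if $r=1$, and $\chi=0$ otherwise. The terms of \eqref{eq.D} are represented on $Y$ by boundary divisors with the following coefficients of $x_f$.
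\[
\begin{array}{c|ccccc}
b_f&0&1&2&\text{even}\ge4&\text{odd}\ge3\\\hline
W_a+W_b&0&r&r&0&0\\
\theta_a+\theta_b&0&0&0&r&0\\
\omega_a+\omega_b&\chi-r&2\chi-r&\chi&\chi&2\chi\\
\delta_{a|b}&0&0&0&0&\chi
\end{array}
\]
The first row follows from the proof of Lemma \ref{lem.dW}, with one more case. If the outer side has disconnected preimage and carries one cycle edge, of weight $2$, then a point beyond $f$ tends to a flipped node along one branch, and $x-y$ vanishes to order one.

For the second row, recall that the root is on the inner side of all cycle edges of $\Gamma$. So $p_a$ meets $\theta$ only when it is beyond a node of even weight at least $4$. Either the two nodes over $f$ survive in the unpointed stable curve, with $t=x_f$, or $p_a$ lies on a contracted rational bridge, with $x=x_fu$ for a unit $u$. The multiplicity is one in both cases.

For the third row, $\omega_a$ is the $\psi$-class of $a$ on $Y$ minus the divisors on which $p_a$ lies on a rational tail of the glued curve. These are the $x_f$ with $b_f\le1$ and $p_a$ beyond $f$. Now apply the first relation of \eqref{eq.genus0} to $R$. The fourth row is the definition of $\delta_{a|b}$.

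It follows that $x_f$ occurs in $D+\delta_{0,2}$ only when $r=2$, and then with coefficients $1,2,1,1,0$ in the five columns. Call $f$ \emph{bad} if the preimage of its outer side is disconnected and $p_a,p_b$ lie in the same component of it. Then
\[
D+\delta_{0,2}-d_k=\sum_{b_f=1,\ r=2}x_f+\sum_{f\text{ bad}}x_f .
\]
The first sum, together with the bad nodes of weight $0$, is $\delta_{0,2}$. If the root is split there are no bad nodes, because $a$ and $b$ are on opposite sheets.

Otherwise the bad nodes of positive weight give $\sum_J\delta^k_{0,J}$. To see this, apply \eqref{eq.tri} to the rational subcurve carrying $J\cup k$. It is not invariant, since $J\neq\sigma J$. In the third case of \eqref{eq.tri}, we would have $h_{v_0}=0$ and $J$ would meet every orbit of $M_{v_0}$. Then $J$ would have weight $2g>g+1$, which is excluded. So only the second case occurs, and it describes a bad node.
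\end{proof}

Now let $v$ be the outer vertex of $e$, and let $\hpsi$ be the $\psi$-class of $e^+$ on $\hX_v$. For $k\in K_v$ put
\[
q_k(z)=\begin{cases}z-\Xi_k&\text{if }k\in K_v^2,\\ z&\text{if $k\in K_v^1$ and $v$ is not essential},\\ W_k^v&\text{if $k\in K_v^1$ and $v$ is essential},\end{cases}
\qquad Q_e=\prod_{k\in K_v}q_k .
\]
Thus $P_e$ equals $Q_e/z$, $Q_e$ or $(z-\omega_e)Q_e$ in the three cases of \eqref{eq.P}.

\begin{lem}\label{lem.outer}
On $\hX_v$ we have $d_k=q_k(\hpsi)$.
\end{lem}
\begin{proof}
Suppose that $e$ is double and that $k=\{a,b\}$ is a pair. By \eqref{eq.genus0} on $R$, the class $\hpsi$ is the sum of the $t_f$ with $p_a$ and $p_b$ beyond $f$. So $\hpsi-d_k$ is supported on these nodes. Its coefficient is $1$ for the bad nodes, $1$ for the nodes of weight $1$, $2$ for the other odd nodes, and $0$ for the rest.

If $v$ is split, there are no bad or odd nodes. If $v$ is not split, \eqref{eq.tri} shows that the bad and odd nodes in question correspond to the separating nodes of $C$ which cut off $p_a,p_b$ from $e^+,e^-$. The subcurve cut off has genus zero and contains no orbit of $M_v$ exactly when $f$ is bad or $b_f=1$. Hence $\hpsi-d_k=\Xi_k$.

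Next suppose that $e$ is single, or that $v$ is a bridge and $k\in K^1_v$. Then $C$ itself is a connected curve of genus zero, and all weights are at most $2$. Write $k=\{i,\sigma i\}$. Over each node enclosing $k$ there is exactly one node of $C$ which separates $e^+$ from both $p_i$ and $\tau p_{\sigma i}$, and no other node of $C$ does so. So \eqref{eq.genus0} on $C$ gives $\hpsi=d_k$.

The remaining case is Lemma \ref{lem.dW}.
\end{proof}

\subsection{Pushing forward powers of $\hpsi$}
\begin{lem}\label{lem.push}
Let $v$ be the outer vertex of $e$. For every polynomial $\varphi$, the class $\rho_{v*}(\varphi(\hpsi)\cap[\hX_v])$ is the cap product of $[X_v]$ with
\[
\begin{cases}
\varphi[0,\psi_e^+]&\text{if $v$ is a tail and $e$ is single},\\
\varphi[0,\psi_e^+,\psi_e^-]&\text{if $v$ is a tail and $e$ is double},\\
\varphi[\psi_e^+,\psi_e^-]&\text{if $v$ is a bridge},\\
((z-\omega_e)\varphi)[\psi_e^+,\psi_e^-]&\text{if $v$ is essential.}
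\end{cases}
\]
Consequently, if $\psi_e$ is treated as a constant, $Q_e[-\psi_e,\hpsi]$ pushes forward to $F_e$.
\end{lem}
\begin{proof}
Let $\delta_S$ be the divisor where a node cuts off a rational curve with markings $S\cup\{e^+\}$. The comparison of $\psi$-classes under forgetful maps, combined with $\tau$ in the case of $e^-$, gives
\[
E^+:=\hpsi-\psi_e^+=\sum_{\emptyset\ne S\subset\bar I}\delta_S,\qquad E^-:=\hpsi-\psi_e^-=\sum_{\emptyset\ne S'\subset I}\delta_{S'}.
\]
The sets $S\cup\{e^+\}$ and $S'\cup\{e^+\}$ overlap and are not nested. So $\delta_S$ meets $\delta_{S'}$ only if these sets contain all markings of the connected component of $C$ through $e^+$.

If $e$ is a cycle edge, that component has a second marking from $M_v$. Hence $E^+$ and $E^-$ are disjoint, and $E^+E^-=0$.

If $v$ is a split tail, choose markings $i\in I$ and $\bar j\in\bar I$ on the sheet of $e^+$. At a point of $E^+\cap E^-$, no node separates $e^+$ from both of them. So the representative of $\hpsi$ given by \eqref{eq.genus0} misses $E^+\cap E^-$, and $\hpsi E^+E^-=0$.

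If $e$ is single, applying $\tau$ shows that a curve in $\delta_S$ also lies in $\delta_{\bar S}$. The same argument then gives $\hpsi E^+=0$.

When $v$ is not essential, we have therefore shown that $\prod_{j=0}^d(\hpsi-z_j)=0$, where $z_0,\dots,z_d$ are the arguments in the statement. It remains to see that $\rho_v$ has relative dimension $d$ and that $\hpsi^d$ has degree one on its general fibre. Place $e^+$ at infinity. By \cite{Kap}, $\hpsi$ is the pullback of the hyperplane class from the projective space of configurations of the other markings of this component, taken modulo affine maps. On a dense open subset of the general fibre, the configurations are
\[
(u_i,\ c-u_i),\qquad (u_i,\ cu'_j+c'),\qquad (0,\ u_i,\ cu'_j)
\]
in the three cases. Here the $u_i$ are the positions of the markings from $I$, the last entries are the positions of those from $\bar I$, and $0$ is the second point of $M_v$. The $u_i$ and $u'_j$ are constant, and $c,c'$ are coordinates on the fibre. So the fibre maps birationally onto a linear space of dimension $d$, as required.

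Now let $v$ be essential, so that $\rho_v$ is birational. The component $\delta_S$ of $E^+$ parametrizes curves with two conjugate rational tails, marked by $S\cup\{e^+\}$ and $\bar S\cup\{e^-\}$. It maps birationally onto the divisor of $X_v$ with the second tail. The sum of these divisors is $\psi_e^--\omega_e$. Since $E^+E^-=0$, we have $\varphi(\hpsi)=\varphi(\psi_e^+)+\varphi[\psi_e^+,\psi_e^-]E^+$. This pushes forward to
\[
\varphi(\psi_e^+)+(\psi_e^--\omega_e)\varphi[\psi_e^+,\psi_e^-]=((z-\omega_e)\varphi)[\psi_e^+,\psi_e^-].
\]

For the last assertion take $\varphi(z)=Q_e[-\psi_e,z]$. For a bridge there is nothing to add. For a tail use $(zP_e)[0,z_1,\dots,z_d]=P_e[z_1,\dots,z_d]$. For an essential vertex, $(z-\omega_e)\varphi(z)$ differs from $P_e[-\psi_e,z]$ by the constant $Q_e(-\psi_e)$, whose divided difference is zero.
\end{proof}

\subsection{A telescoping identity}
\begin{lem}\label{lem.tele}
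Let $\cF$ be a finite poset and $K$ a finite set. Suppose given nonempty subsets $K(f)\subset K$ for $f\in\cF$, such that $K(f')\subset K(f)$ if $f\preceq f'$, and $K(f)\cap K(f')=\emptyset$ if $f$ and $f'$ are incomparable. Let $y_{kf}$ be elements of a commutative ring, with $y_{kf}=0$ for $k\notin K(f)$. Put
\[
\Phi_f=\prod_{k\in K(f)}\sum_{f'\succeq f}y_{kf'}-\prod_{k\in K(f)}\sum_{f'\succ f}y_{kf'}.
\]
Then
\[
\prod_{k\in K}\sum_{f\in\cF}y_{kf}=\sum_A\prod_{f\in A}\Phi_f,
\]
where $A$ runs over the subsets of $\cF$ with $K=\bigsqcup_{f\in A}K(f)$.
\end{lem}
\begin{proof}
We use induction on $|\cF|$. If $\cF$ is empty, both sides are $1$ when $K=\emptyset$ and $0$ otherwise. If not, let $f$ be minimal. Both sides factor as the product of the corresponding expressions for $(\{f'\succeq f\},K(f))$ and for the complementary subsets of $\cF$ and $K$. So we may assume that $f$ is the least element and $K=K(f)$. Then the left side is $\Phi_f$ plus the left side for $\cF\setminus\{f\}$, and the same holds for the right side.
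\end{proof}

\section{Computations}

\subsection{Expanding the class at the root}
For a symmetric graph $\Gamma$ put
\[
Z_\Gamma=\cZ_{h_{v_0},N_{v_0}}\times\prod_{v\ne v_0}X_v.
\]
This stack maps to $X_\Gamma$, and on it all conditions at the root are imposed. An \emph{expansion} of $\Gamma$ is a symmetric graph $\Gamma'$, together with a set $S$ of edges at the root of $\Gamma'/\sigma$ and an isomorphism of the contraction $\Gamma'/S$ with $\Gamma$. Let $\Aut(\Gamma'/\Gamma)$ be the automorphism group of these data, and let $\iota\colon Z_{\Gamma'}\to X_\Gamma$ be the map which glues along $S$.

\begin{prop}\label{prop.star}
For every symmetric graph $\Gamma$,
\[
\Theta_\Gamma=\sum_{(\Gamma',S)}\frac{\mu(\Gamma')}{|\Aut(\Gamma'/\Gamma)|}\ \iota_*\Big(\prod_{e\in S}F_e\cap[Z_{\Gamma'}]\Big),
\]
where the sum runs over the isomorphism classes of expansions of $\Gamma$.
\end{prop}
\begin{proof}
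The factors $X_v$ of $X_\Gamma$ with $v\ne v_0$ are carried along unchanged, and we suppress them. Write $K=K_{v_0}$.

\emph{Step 1: regrouping the product.} By Lemma \ref{lem.root} and the projection formula, $\Theta_\Gamma$ is the pushforward of
\begin{equation}\label{eq.onY}
\frac1{|B|!}\sum_{w\in\Omega}\frac{b_w}{2g+2}\prod_{k\in K}d_k\cap[Y].
\end{equation}
Fix $w$, and let $K(f)$ be the set of orbits enclosed by $f$. At any point of $Y$, the nodes with $K(f)\ne\emptyset$ satisfy the hypotheses of Lemma \ref{lem.tele}. We apply it with $y_{kf}=\epsilon_{kf}x_f$ for $k\in K(f)$.

By Remark \ref{rmk.order} we may regard the $x_f$ as the irreducible boundary divisors of $Y$. The data $b_f$, $K(f)$ and $\preceq$ are constant along them. We claim that
\begin{equation}\label{eq.regroup}
\prod_{k\in K}d_k=\sum_A\prod_{f\in A}\Phi_f\qquad\text{in }A^*(Y),
\end{equation}
where $A$ runs over the sets of boundary divisors with nonempty intersection $Y_A$ and with $K=\bigsqcup_{f\in A}K(f)$. Indeed, the two sides are polynomials in the $x_f$. By the lemma they agree after we set to zero the divisors not passing through any given point. So their difference is a combination of monomials in divisors with no common point, and these vanish.

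\emph{Step 2: the graph of $A$.} The outer sides of the nodes of $A$ are disjoint. So the general quotient curve on $Y_A$ has one inner component, and one outer component for each $f\in A$. Among the doubled markings, the curve beyond $f$ carries exactly those which come from $K(f)$. If this curve is disconnected, then $K(f)$ consists of pairs, and the two members of each pair are on opposite sheets. After erasing the barred markings, the involution of the dual graph therefore extends $\sigma$.

Erasing them makes an outer vertex unstable in just two cases:
\begin{itemize}
\item $b_f=1$ and $K(f)$ is one orbit of size one;
\item $b_f=0$ and $K(f)$ is one orbit of size two.
\end{itemize}
Call such nodes \emph{terminal}. For a terminal node $\Phi_f=x_f$, and the outer curve has no moduli or automorphisms. We contract it. The orbit $K(f)$ then becomes a fixed point, or a conjugate pair, on the inner curve.

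Insert the resulting graph at the root of $\Gamma$, and take the inner vertex as the new root. We obtain an expansion $(\Gamma',S)$, where $S$ is the set of non-terminal nodes of $A$. Condition (2) of Definition \ref{def.graph} holds because each $b_f$ is at most $g+1$, and is even or equal to $1$. Condition (3) holds because two middle edges on different paths would carry all the weight, so $w$ would lie beyond one of them.

Conversely, let $(\Gamma',S)$ be an expansion in which $K_v\ne\emptyset$ for the outer vertex $v$ of every edge of $S$. Doubling the markings of these $K_v$, and putting a terminal node at each orbit of $K$ left on the root, recovers the dual graph of $A$. The two constructions are inverse to each other and preserve automorphism groups. All other expansions have a factor $F_e=0$.

A given expansion occurs in \eqref{eq.regroup} exactly for those $w$ which are not beyond a middle edge of $\Gamma'$. For these $w$, the numbers $b_w/(2g+2)$ add up to $\mu(\Gamma')$.

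\emph{Step 3: the contribution of an expansion.} Consider the gluing map
\[
j\colon\ \cZ_{h_{v'_0},N_{v'_0}}\times\prod_{e\in S}\hX_{v(e)}\longrightarrow\hX_{v_0},
\]
where $v_0'$ is the root of $\Gamma'$ and $v(e)$ is the outer vertex of $e$. It has degree $|\Aut(\Gamma'/\Gamma)|$ over the normalization of its image. By Remark \ref{rmk.order}, the pullback of this normalization to $Y$ is the disjoint union of the $Y_A$ which give the expansion $(\Gamma',S)$.

Let $f\in A$ correspond to $e\in S$. The polynomial $\Phi_f$ is divisible by $x_f$, and we restrict $\Phi_f/x_f$ to $Y_A$. The class $x_f$ restricts to $-\psi_e-\hpsi$. Here the two inner $\psi$-classes of a double edge agree, because $\tau$ exchanges the two points.

The nodes $f'\succ f$ are the nodes of the outer quotient curve, and their divisors are transverse to $Y_A$. So $\sum_{f'\succ f}y_{kf'}$ restricts to the divisor $d_k$ of $\hX_{v(e)}$, which is $q_k(\hpsi)$ by Lemma \ref{lem.outer}.

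The coefficient of $z$ in $q_k$ is $\epsilon_{kf}$, since a non-split outer vertex is essential exactly when $b_f\ge4$. Hence $\sum_{f'\succeq f}y_{kf'}$ restricts to $q_k(-\psi_e)$. Making these substitutions in the polynomial $\Phi_f/x_f$ gives $Q_e[-\psi_e,\hpsi]$.

The terms of \eqref{eq.onY} which belong to $(\Gamma',S)$ therefore push forward on $\hX_{v_0}$ to
\[
\frac{\mu(\Gamma')}{|\Aut(\Gamma'/\Gamma)|}\ j_*\prod_{e\in S}Q_e[-\psi_e,\hpsi].
\]
Finally, $\rho_{v_0}\circ j=\iota\circ(\mathrm{id}\times\prod_e\rho_{v(e)})$. By Lemma \ref{lem.push}, each factor $Q_e[-\psi_e,\hpsi]$ pushes forward to $F_e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Substitute Proposition \ref{prop.star} into the right side of \eqref{eq.main}. For an edge $e$ of $\Gamma/\sigma$, the class $F_e$ involves only the outer vertex and the $\psi$-classes of the inner half-edges. So it pulls back under $\iota$ to the class $F_e$ of $\Gamma'$.

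Let $E_0(\Gamma')$ be the set of edges at the root of a symmetric graph $\Gamma'$. Contracting any subset of $E_0(\Gamma')$ gives a symmetric graph, since the numbers $\gamma_e$ of the remaining edges do not change. Thus the groupoid of symmetric graphs with an expansion is equivalent to the groupoid of symmetric graphs $\Gamma'$ with a subset of $E_0(\Gamma')$. The right side of \eqref{eq.main} becomes
\[
\sum_{\Gamma'}\frac{(-1)^{|E(\Gamma'/\sigma)|}\mu(\Gamma')}{|\Aut\Gamma'|}\Big(\sum_{S\subset E_0(\Gamma')}(-1)^{|S|}\Big)\ \xi_{\Gamma'*}\Big(\prod_{e\in E(\Gamma'/\sigma)}F_e\cap[Z_{\Gamma'}]\Big),
\]
where $[Z_{\Gamma'}]$ is pushed forward to $X_{\Gamma'}$. The inner sum vanishes unless $E_0(\Gamma')$ is empty, that is, unless $\Gamma'$ has no edges. For that graph $\mu=1$, the automorphism group is trivial, and $Z_{\Gamma'}=\cZ_{g,N}$. Hence the sum equals $[\Hbar^{\ell,m}_{g,n}]$. \qed

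\subsection{Special cases}
\begin{eg}[The $g^1_2$ divisor]
Let $(\ell,m)=(0,1)$. Apart from the graph with no edges, the only nonzero terms have one cycle edge, with both legs on an essential outer vertex. They have $F_e=1$, and they cancel the part of $\frac12(\theta_1+\theta_2)$ on which the two points lie on the same side. Let $\eta_{1|2}$ be the divisor where a pair of conjugate nodes separates the two points. We obtain
\[
[\Hbar_{g,g^1_2}]=\tfrac12(W_1+W_2-\psi_1-\psi_2)+\delta_{1|2}+\tfrac12\eta_{1|2}.
\]
Substituting Proposition \ref{prop.W} gives \cite[Theorem 1.2]{EH}. For instance, with $j=g-1-i$, the coefficient of the divisor called $\eta_{i,1}$ there is
\[
\frac12-\frac{(i+1)(2i+1)+(j+1)(2j+1)}{2(2g+1)(g-1)}=\frac{2ij-1}{(2g+1)(g-1)}.
\]
\end{eg}

\begin{eg}[Weierstrass points only]
Let $m=0$. Then $P_e$ is linear whenever the outer vertex is essential, so $F_e=0$ for such edges. The remaining graphs consist of the root, rational bridges attached to it at conjugate pairs, and rational trees. For every $g$ the formula reads
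\[
[\Hbar^{\ell,0}_{g,\ell}]=\sum_\Gamma\frac{(-1)^{|E(\Gamma/\sigma)|}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg(\prod_{k\in K_{v_0}}W_k^{v_0}\prod_e\bigg[\frac1{(1+\psi_e)(1-\psi_e^+)(1-\psi_e^-)}\bigg]_{|K_{v(e)}|-2}\Bigg).
\]
The subscript selects the part of that degree, and $\psi_e^-=0$ for a single edge.

As a check, take $\ell=3$ and restrict to the fibre over a smooth curve. Put $\beta=2g+2$. The graph with no edges contributes $\beta^3$, and the three graphs with a two-pointed tail contribute $-3\beta^2$. The graph with a three-pointed tail contributes $-\beta$, and the three graphs with nested tails contribute $3\beta$. The total is $\beta(\beta-1)(\beta-2)$, the number of ordered triples of Weierstrass points.
\end{eg}

\end{document}
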